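\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\mathbf E}\newcommand{\bH}{\mathbf H}\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}\newcommand{\bR}{\mathbf R}\newcommand{\bB}{\mathbf B}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}\newcommand{\ov}{\overline}
\newcommand{\tw}[1]{\langle #1\rangle}
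\newcommand{\CH}{\mathrm{CH}}\newcommand{\cha}{\widehat{\mathrm{CH}}}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\Td}{\mathrm{Td}}
\newcommand{\MGL}{\mathrm{MGL}}\newcommand{\am}{\mathrm a}\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Map}{Map}

\title{Singular Bott-Chern Classes and the Integral Arithmetic
Grothendieck-Riemann-Roch Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The arithmetic Grothendieck-Riemann-Roch theorem is an identity in the arithmetic Chow groups tensored with $\Q$. We prove it in the arithmetic Chow groups themselves. For a projective local complete intersection morphism of relative dimension $d$ between arithmetic varieties over $\Z$, the codimension $n$ part of the formula holds after multiplication by the denominator of the Todd polynomial of degree $n+\max(d,0)$. For $d\ge0$ this is the smallest multiplier that gives the formula integer coefficients. For regular closed immersions no multiplier is needed, and we obtain a Riemann-Roch theorem without denominators for every polynomial in the Chern classes.
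\end{abstract}

\noindent 2020 Mathematics Subject Classification: 14G40, 14C40, 14F42.\\
Keywords and Phrases: Arakelov geometry, singular Bott-Chern classes, analytic torsion, integral Riemann-Roch theorem, connective $K$-theory.

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The Grothendieck-Riemann-Roch theorem computes the Chern character of a direct image. Its arithmetic version does the same for hermitian vector bundles, with values in the arithmetic Chow groups. Since the Chern character and the Todd class have denominators, both theorems have rational coefficients and say nothing about torsion. In this paper we prove the arithmetic theorem with integer coefficients.

We first recall the rational statement. Let $i\colon Y\to X$ be a regular closed immersion of arithmetic varieties with hermitian normal bundle $\ov N$, and let $\ov F$ be a hermitian vector bundle on $Y$. A resolution $\ov E_*$ of $i_*F$ by hermitian vector bundles has a homogeneous singular Bott-Chern class $T^h$, and one puts $i_*\ov F=\ov E_*-\am(T^h)$. Burgos Gil and Li\c tcanu \cite[Theorem 10.28]{BL}, following Bismut, Gillet and Soul\'e \cite{BGS} and the thesis of Zha, prove that
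\[
\wh\ch(i_*\ov F)=i_*\bigl(\wh\ch(\ov F)\,\wh\Td{}^{-1}(\ov N)\bigr)
\quad\text{in }\cha^*(X)\otimes\Q .
\]
With Freixas \cite{BFL1,BFL2}, they extended $T^h$ to a theory of analytic torsion for all projective morphisms. For a projective morphism $f\colon Y\to X$ of regular arithmetic varieties they obtained
\begin{equation}\label{eq:rational}
\wh\ch(f_*\ov F)=f_*\bigl(\wh\ch(\ov F)\,\wh\Td(\ov T_f)\bigr)
\quad\text{in }\cha^*(X)\otimes\Q .
\end{equation}
Up to the term given by the $R$-genus, this includes the theorems of Gillet and Soul\'e \cite{GS3} and of Gillet, R\"ossler and Soul\'e \cite{GRS} for generically smooth morphisms of regular varieties.

In the absence of metrics, two integral refinements are well known. For closed immersions there is Jouanolou's theorem without denominators \cite{Jo}. For projective morphisms of smooth varieties over a field of characteristic zero, Pappas \cite{Pa} shows that the formula holds integrally after multiplication by a suitable Todd number
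\[
\tau_m=\prod_{p\text{ prime}}p^{\lfloor m/(p-1)\rfloor}.
\]
An arithmetic refinement does not follow by combining \eqref{eq:rational} with a statement about ordinary Chow groups. Indeed, the kernel of $\cha^n(X)\to\CH^n(X)\times(\cha^n(X)\otimes\Q)$ is $\Lambda\otimes\Q/\Z$, where $\Lambda$ is the image of the regulator on $\CH^{n,n-1}(X)$. This kernel is infinite already for a ring of integers with a unit of infinite order.

Our first result concerns closed immersions. To each homogeneous polynomial $\varphi\in\Z[c_1,c_2,\dots]$ of positive degree we attach a singular Bott-Chern class $T_\varphi$. We denote by $\Psi_\varphi$ the integer polynomial that appears in Jouanolou's theorem.

\begin{claim}[theorem \ref{thm:imm}]
For every regular closed immersion, the equality
\[
\wh\varphi(\ov E_*)\cap[X]=i_*\bigl(\wh\Psi_\varphi(\ov N,\ov F)\cap[Y]\bigr)+\am(T_\varphi)
\]
holds in $\cha^*(X)$.
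\end{claim}

Taking for $\varphi$ the Newton classes $s_n=n!\,\ch_n$ and tensoring with $\Q$, we recover the theorem of \cite{BL} over $\Z$. Our main result treats general morphisms, with the same constants as Pappas.

\begin{claim}[theorem \ref{thm:main}]
Let $f\colon Y\to X$ be a projective local complete intersection morphism of arithmetic varieties, of relative dimension $d$. Let $n\ge0$, $m=n+\max(d,0)$ and $\Phi=\tau_m(\ch\cdot\Td)_{n+d}$. Then the equality
\[
\frac{\tau_m}{n!}\,\wh s_n(f_*\ov F)\cap[X]=f_*\bigl(\wh\Phi(\ov F,\ov T_f)\cap[Y]\bigr)
\]
holds in $\cha^n(X)$.
\end{claim}

The varieties need not be regular or proper, and $f$ need not be flat or generically smooth. The result extends to every theory of analytic torsion, including that of Bismut and K\"ohler (corollary \ref{cor:genus}). For $d\ge0$ no smaller multiplier makes $\Phi$ an integer polynomial. Remark \ref{rem:limits} states what we do not prove.

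Factoring $f$ through a projective space $\PP^l_X$ in the usual way introduces denominators that grow with $l$. Pappas avoids them by resolution of singularities and weak factorization in characteristic zero. We keep the factorization, but we carry it out in an arithmetic version of connective $K$-theory, which remembers the codimension of $Y$. On this theory the Chern character has denominators that do not depend on $l$.

Several ideas are taken from earlier work. The integral Chern character on connective $K$-theory is due to Adams in topology \cite{Ad}, and its analogue for Chow groups was studied by Haution \cite{Ha}. We obtain it over $\Z$ from the Hopkins-Morel isomorphism. This isomorphism was proved away from the residue characteristics by Hoyois \cite{Ho} and Spitzweck \cite{Sp2}, and in general in a recent preprint of Bachmann and Hopkins \cite{BH}, on which Claim 2 depends. Our arithmetic cohomology groups are modelled on those of Hopkins and Singer \cite{HoS}, Holmstrom and Scholbach \cite{HS}, and Bunke and Tamme \cite{BT}. A comparison with the groups of Gillet and Soul\'e, with rational coefficients for Chow groups, is due to Scholbach \cite{Sc}. The deformation argument follows \cite{BGS} and \cite{BL}.

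The paper is organized as follows. In section \S 1 we fix conventions and recall the direct images. In section \S 2 we attach arithmetic cohomology groups to motivic spectra. In section \S 3 we compare them with the arithmetic Chow groups and construct characteristic classes in them. Section \S 4 contains the proof of Claim 1. In section \S 5 we construct the integral Chern character, and in section \S 6 we compute it for closed immersions and for projective spaces. Finally, in section \S 7 we prove Claim 2.

\section{Arithmetic Chow groups and direct images}

In this section we define the terms that appear in the two claims.

\begin{notation}
An \emph{arithmetic variety} is a flat quasi-projective $\Z$-scheme $X$ whose generic fibre $X_\Q$ is smooth and equidimensional. Forms and currents live on $X(\C)$, are invariant under complex conjugation, and are normalized as in \cite[Notation 1.3]{BL}. Thus $(\D^*(X,n),\dd)$ is the Deligne complex of smooth forms of weight $n$. We put
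\[
\cZ^n(X)=\D^{2n}(X,n)\cap\ker\dd,\qquad
\wt\D^n(X)=\D^{2n-1}(X,n)/\operatorname{Im}\dd .
\]
A subscript $n$ denotes the component of weight $n$. On $\PP^1$ the current $W_1=-\log|t|$ satisfies $\dd W_1=\delta_\infty-\delta_0$. The Bott-Chern class of an exact sequence $0\to\ov E'\to\ov E\to\ov E''\to0$ satisfies $\dd\wt\varphi=\varphi(\ov E'\oplus\ov E'')-\varphi(\ov E)$.

The integer $\tau_m$ is the denominator of the $m$-th Todd polynomial. It is divisible by $m!$ and by $\tau_j\tau_{m-j}$. Hence $\tau_m(\ch\cdot\Td)_m$ has integer coefficients; see \cite[\S2]{Pa}.
\end{notation}

The group $\cha^n(X)$ consists of pairs $(Z,g)$, where $Z$ is a cycle of dimension $\dim X-n$ and $g$ is a class of currents of degree $2n-1$ and weight $n$. The relations are the pairs $\wh\dv(\psi)=(\dv\psi,-\log|\psi|\,\delta_V)$, for $\psi$ a rational function on a subvariety $V$. We write $\am(g)=(0,g)$ and $\omega(Z,g)=\dd g+\delta_Z$. The classes with $\omega$ smooth form the group of Gillet and Soul\'e \cite{GS1,GS3}; see \cite[\S2]{BFL2}.

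These groups are covariant for proper morphisms and contravariant for smooth morphisms. A hermitian line bundle $\ov L$ acts on them by
\[
\wh c_1(\ov L)\cap(Z,g)=\bigl(\dv(s)\cdot Z,\ -\log\|s\|\,\delta_Z+c_1(\ov L)g\bigr),
\]
where $s$ is a rational section whose divisor meets $Z_\Q$ properly. This action satisfies the projection formula.

Let $\pi\colon\PP^l_X\to X$ be the projection, and let $\wh h=\wh c_1(\ov{\OO(1)})$ for the Fubini-Study metric. Then
\begin{equation}\label{eq:pih}
\pi_*(\wh h^i\cap\pi^*\alpha)=
\begin{cases}0,&0\le i<l,\\ \alpha,&i=l.\end{cases}
\end{equation}
Indeed, $\wh h^i$ is represented by a linear subspace with a Green current of type $(i-1,i-1)$, and this current has integral zero over $\PP^l(\C)$.

\begin{definition}\label{def:cap}
Let $\varphi$ be an integer polynomial in the Chern classes and $\ov E$ a hermitian vector bundle on $X$. Choose a projective birational morphism $b\colon X'\to X$ of arithmetic varieties such that $b^*E$ has a complete flag. For instance, take the closure of a rational section of the flag bundle and resolve its generic fibre. Let $\ov L_j$ be the quotients of the flag and $\wt\varphi$ its Bott-Chern class. Viewing $\varphi$ as a symmetric polynomial, we put
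\[
\wh\varphi(\ov E)\cap[X]=b_*\bigl(\varphi(\wh c_1(\ov L_1),\wh c_1(\ov L_2),\dots)\cap[X']-\am(\wt\varphi)\bigr).
\]
The same definition applies to several bundles. It therefore applies to virtual bundles and to complexes, by the rule $c(E-E')=c(E)/c(E')$.
\end{definition}

This class does not depend on the choices (corollary \ref{cor:cap}). After tensoring with $\Q$ it is the class of \cite{GS2,GS3}.

We denote by $\wh K(X)$ the arithmetic $K$-group with smooth forms, and by $\wh K(X,\mathrm{cur})$ the one with currents \cite[\S10]{BL}. We extend $\wh s_n(\,\cdot\,)\cap[X]$ additively to the latter by $\am(\eta)\mapsto n!\,\am(\eta_n)$.

Let $f\colon Y\to X$ be a projective local complete intersection morphism of relative dimension $d$. Write $f=\pi\circ i$, where $i\colon Y\to\PP^l_X$ is a regular closed immersion of codimension $r=l-d\ge1$. Choose a metric on its normal bundle $N$ and put
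\[
\ov T_\pi=(l+1)\ov{\OO(1)}-\ov\OO,\qquad \ov T_f=i^*\ov T_\pi-\ov N .
\]
The direct image $f_*$ defined by the homogeneous analytic torsion of \cite{BFL1,BFL2} is the composition $\pi_*i_*$ of the following two maps. These formulas are all that we use about it, and they may be taken as its definition.

First, if $\ov E_*\to i_*F$ is a finite resolution by hermitian vector bundles and $\ov\xi=(i,\ov N,\ov F,\ov E_*)$, then
\begin{equation}\label{eq:ipush}
i_*\ov F=\ov E_*-\am(T^h(\ov\xi)).
\end{equation}
Second, for $x\in\wh K(X)$, $w\in\wh K(\PP^l_\Z)$ and a current $\eta$,
\begin{equation}\label{eq:pipush}
\pi_*(\pi^*x\cdot w)=x\cdot\pi_*w,\qquad
\pi_*\am(\eta)=\am\bigl(\pi_*(\eta\,\Td(\ov T_\pi))\bigr),
\end{equation}
where $\pi_*w\in\wh K(\Spec\Z)=\Z\oplus\mathbb R$ is determined by
\begin{equation}\label{eq:PlZ}
\wh\ch(\pi_*w)=\pi_*\bigl(\wh\ch(w)\,\wh\Td(\ov T_\pi)\bigr).
\end{equation}

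\section{Arithmetic cohomology of motivic spectra}

Here we associate arithmetic cohomology groups to certain motivic spectra over $\Z$. Because $K_1(\Z)$ is finite, a diagram of spectra that commutes up to homotopy will induce a commutative diagram of arithmetic groups.

We use the stable motivic homotopy category and its six operations \cite{CD}. For a spectrum $\bE$ over $\Z$ we write $\bE\tw q=\Sigma^{2q,q}\bE$. We denote by $\bE(X)$ the spectrum of sections of its pull-back to $X$, and by $\bE_Z(X)$ the fibre of $\bE(X)\to\bE(X\setminus Z)$. Let $\bH$ be the motivic cohomology spectrum of \cite{Sp2}. Let $\bK$ be the $K$-theory spectrum, so that $\pi_*\bK(X)$ is homotopy $K$-theory.

For a graded $\Q$-vector space $V$ put
\[
\bH_V=\bigoplus_nV_n\otimes\bH\tw n,\qquad
\D(X,V)=\bigoplus_nV_n\otimes\D^*(X,n)[2n],
\]
and define $\cZ(X,V)$ and $\wt\D(X,V)$ in the same way. The Beilinson regulator of the generic fibre gives a diagram
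\begin{equation}\label{eq:reg}
\bH_V(X)\xrightarrow{\ \rho\ }\D(X,V)\longleftarrow\cZ(X,V).
\end{equation}
The Deligne complex has a strictly commutative model, the Thom-Whitney model, which contains $\bigoplus\cZ^n$ as a subalgebra. For this model the regulator is a morphism of $E_\infty$-rings \cite{HS,BNT}. Thus \eqref{eq:reg} is a diagram of lax symmetric monoidal functors of $V$.

\begin{definition}
A \emph{spectrum with character} is a triple $(\bE,V,\chi\colon\bE\to\bH_V)$ such that $\bH_\Q\wedge\bE$ is a direct sum of spectra $\bH_\Q\tw n$. A morphism to $(\bE',V',\chi')$ is a homotopy class $u\colon\bE\to\bE'$ together with a graded linear map $L\colon V\to V'$ such that $\chi'u$ and $L\chi$ are homotopic. The \emph{arithmetic cohomology} of an arithmetic variety $X$ is defined by the homotopy fibre product
\[
\wh\bE(X)=\pi_0\bigl(\bE(X)\times_{\D(X,V)}\cZ(X,V)\bigr).
\]
The group $\wh\bE_Z(X)$ is defined with $\bE_Z(X)$ in place of $\bE(X)$.
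\end{definition}

These groups are contravariant for all morphisms. An element $y$ has an \emph{underlying class} in $\pi_0\bE(X)$, a form $\omega(y)\in\cZ(X,V)$, and a \emph{rational image} in $\wh\bH_V(X)$. By construction there is an exact sequence
\begin{equation}\label{eq:exact}
\pi_1\bE(X)\xrightarrow{\ \rho\ }\wt\D(X,V)\xrightarrow{\ \am\ }\wh\bE(X)\longrightarrow\pi_0\bE(X)\longrightarrow0,
\end{equation}
with $\omega\circ\am=\dd$.

A \emph{flag tower} is a scheme obtained from $\Spec\Z$ by forming Grassmann bundles finitely many times.

\begin{lemma}\label{lem:hat}
\begin{enumerate}
\item[(i)] The assignment $\bE\mapsto\wh\bE(X)$ is a lax symmetric monoidal functor on spectra with character. The products satisfy $\am(\eta)y=\am(\eta\,\omega(y))$.
\item[(ii)] On a flag tower $G$ the map $\am$ is injective. To give an element of $\wh\bE(G)$ is the same as to give an underlying class and a rational image that agree in $\pi_0\bH_V(G)$.
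\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:reg}, the fibre product is a lax symmetric monoidal functor on the $\infty$-category of triples. There a morphism includes the choice of a homotopy $\chi'u\simeq L\chi$. Two choices differ by an element of $\pi_1\Map(\bE,\bH_{V'})$. This group is a product of sums of the groups $H^{2j-1}(\Spec\Z,\Q(j))$, which are summands of $K_1(\Z)\otimes\Q=0$. So the homotopy category of triples is the category defined above. The formula for $\am(\eta)y$ holds because $\am$ comes from the fibre of $\cZ\to\D$, on which the fibre product acts through $\cZ$. This proves (i).

The motive of $G$ is a sum of Tate motives $\Z(j)[2j]$, so $\pi_1\bH_V(G)=0$. Now (ii) follows by comparing the sequences \eqref{eq:exact} for $\bE$ and for $\bH_V$.
\end{proof}

We will use the following examples. The spectrum $\bH\tw n$, with $V=\Q$ in weight $n$, gives a group $\wh\bH^n(X)$. In the remaining examples $V_n=\Q$ for all $n$, and $\chi$ comes from the Chern character $\bK\to\bK_\Q=\bH_V$.

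The spectrum $\bK$ gives a ring $\wh\bK(X)$. Let $\bk$ be \emph{connective $K$-theory}, that is, the effective cover of $\bK$ over $\Z$. Let $\beta\colon\bk\tw1\to\bk$ be the Bott map, so that $\bK=\bk[\beta^{-1}]$. The spectra $\bk\tw q$ give groups $\wh\bk^q(X)$ and maps
\[
\kappa\colon\wh\bk^q(X)\longrightarrow\wh\bK(X).
\]
We orient $\bk$ so that the first Chern class $c_1^{\bk}(L)$ maps to $1-L^\vee$. Finally, the twists of $\bR=\bH\wedge\bk$ give groups $\wh\bR^q(X)$. By lemma \ref{lem:hat}, $\wh\bH^*$, $\wh\bk^*$ and $\wh\bR^*$ are commutative graded rings, and the first two map to the third.

\begin{lemma}\label{lem:kappa}
For $q\le0$ the map $\bk\tw q(X)\to\bK(X)$ is an equivalence. Hence $\kappa\colon\wh\bk^q(X)\to\wh\bK(X)$ is bijective.
\end{lemma}

\begin{proof}
By \cite{BEM}, the zeroth slice of $\bK$ over any noetherian scheme is the pull-back of $\bH$. Hence the cofibre of $\beta$ is $\bH$, and $\bH\tw j(X)=0$ for $j<0$. So all the maps $\bk\tw q(X)\to\bk\tw{q-1}(X)\to\cdots$ are equivalences. Their colimit is $\bK(X)$.
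\end{proof}

\section{Comparison with the arithmetic Chow groups}

We now map $\wh\bH^n(X)$ to $\cha^n(X)$, and use this map to construct characteristic classes of hermitian vector bundles.

The Borel-Moore homology defined by $\bH$ is given by higher Chow groups \cite{Sp2,Le}. Thus, for $Z\subset X$ closed, cap product with $[X]$ is a map
\[
\pi_0\bH\tw n_Z(X)\longrightarrow\CH_{\dim X-n}(Z).
\]
Cap products satisfy the projection formula and commute with smooth pull-back. The boundary map of the localization sequence sends a unit on a subvariety to its divisor. Consequently the class with supports of a Cartier divisor acts as the usual intersection with that divisor.

Call $Z$ \emph{admissible} if $Z_\Q$ has codimension at least $n$. It may contain whole fibres of $X\to\Spec\Z$. For admissible $Z$, an element $y\in\wh\bH^n_Z(X)$ has a \emph{cycle} $z\in\CH_{\dim X-n}(Z)$. It also has a \emph{Green form}: the regulator turns the trivialization of $y$ outside $Z$ into a class of forms $g$ with logarithmic singularities along $Z$ and $\dd g=\omega(y)$. Since the regulator preserves cycle classes with supports, $g$ is a Green form for $z$ in the sense of \cite{Bu} and \cite[\S3]{BKK}.

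We use three facts from these references. The form $g$ is locally integrable and defines a Green current for $z$. The regulator class of a rational function $\psi$ on a subvariety $V$ defines the current $-\log|\psi|\,\delta_V$. And for cycles that meet properly, the product in Deligne cohomology with supports induces the $*$-product of \cite{GS1}:
\begin{equation}\label{eq:star}
g*g'=g\,\delta_{z'}+\omega\,g'=g'\delta_z+\omega'g .
\end{equation}

Let $s$ be a rational section of a hermitian line bundle $\ov L$. The class with supports of $\dv s$ has a unique lift to $\wh\bH^1_{|\dv s|}(X)$ with Green form $-\log\|s\|$. Changing $s$ changes this lift by the boundary of a unit. So its image $\wh c_1(\ov L)\in\wh\bH^1(X)$ is well defined. It is additive in $\ov L$ and, by choosing $s$ in general position, compatible with pull-backs.

\begin{proposition}\label{prop:gamma}
There are homomorphisms $\gamma\colon\wh\bH^n(X)\to\cha^n(X)$ that commute with $\am$ and $\omega$, send $1$ to $[X]$, and have the following properties.
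\begin{enumerate}
\item[(i)] They commute with smooth pull-backs, and $b_*\gamma(b^*y)=\gamma(y)$ for $b$ projective and birational.
\item[(ii)] $\gamma(\wh c_1(\ov L)y)=\wh c_1(\ov L)\cap\gamma(y)$.
\item[(iii)] Let $i\colon Y\to X$ be a closed immersion of arithmetic varieties of codimension $r$. If $\nu\in\wh\bH^r_Y(X)$ has cycle $Y$ and Green form $g$, then
\[
\gamma(\nu y)=i_*\gamma(i^*y)+\am(g\,\omega(y)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y\in\wh\bH^n(X)$, and choose a cycle on $X_\Q$ that represents its underlying class. By continuity of motivic cohomology, the underlying class vanishes outside the union $Z$ of the closure of the support of this cycle and finitely many fibres. The exact sequence
\[
\pi_1\bH\tw n(X\setminus Z)\xrightarrow{\ \partial\ }\wh\bH^n_Z(X)\longrightarrow\wh\bH^n(X)\longrightarrow\pi_0\bH\tw n(X\setminus Z)
\]
shows that $y$ lifts to $\wh\bH^n_Z(X)$. Let $z$ and $g$ be the cycle and the Green form of a lift, and put $\gamma(y)=(z,g)$. Rational equivalences inside $Z$ take place on vertical subvarieties, so the choice of a representative of $z$ does not matter.

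After enlarging $Z$, two lifts differ by an element of the image of $\partial$. By continuity and the coniveau spectral sequence of $X_\Q$, the colimit of $\pi_1\bH\tw n(X\setminus Z)$ over admissible $Z$ is generated by the Gysin images of rational functions $\psi$ on subvarieties $V\subset X_\Q$ of codimension $n-1$. Up to a common sign, the boundary of such a class has as cycle the divisor of $\psi$ on the closure of $V$, and as Green form the regulator class of $\psi$. It therefore gives $\pm\wh\dv(\psi)=0$. So $\gamma$ is well defined. It is additive and commutes with $\am$ and $\omega$.

A smooth morphism pulls back $Z$, $z$ and $g$, which gives the first part of (i). By Chow's moving lemma on $X_\Q$ we may assume that $b^{-1}Z$ is admissible. Then the second part follows from the projection formula and from $b_*b^*g=g$.

For (ii), choose $s$ so that $\dv s$ meets $Z_\Q$ properly. The product of the two lifts has support $Z\cap|\dv s|$ and cycle $\dv(s)\cdot z$, and its Green current is given by \eqref{eq:star}.

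For (iii), move $Z_\Q$ so that it meets $Y_\Q$ properly. The cycle of the product is the cap product of the lift of $y$ with $\nu\cap[X]=[Y]$. This is the cycle of the restriction of that lift to $Y$. By \eqref{eq:star}, the Green current of the product is the direct image of the restricted Green form, plus $g\,\omega(y)$.
\end{proof}

\begin{corollary}\label{cor:tower}
On flag towers, $\gamma\otimes\Q$ is a ring isomorphism onto the arithmetic Chow ring of Gillet and Soul\'e, compatible with all pull-backs.
\end{corollary}

\begin{proof}
In degree $n$ both groups are extensions of $\CH^n(G)_\Q$ by $\wt\D^n(G)$, so the map is bijective. If $G$ is an iterated projective bundle, both are spanned by the image of $\am$ and by products of classes $\wh c_1(\ov L)$. Then proposition \ref{prop:gamma} (ii) shows that $\gamma$ respects products on $G$ and pull-backs from $G$. Over a general flag tower there is an iterated flag bundle that is an iterated projective bundle over $\Z$. Pull-back to it is injective and commutes with $\gamma$, also after base change to another flag tower. This gives the general case.
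\end{proof}

For the rest of the section, $\bE$ is one of $\bH\tw n$, $\bk\tw q$, $\bK$, or a localization of one of them.

\begin{lemma}\label{lem:homotopy}
For $y\in\wh\bE(X\times\PP^1)$ we have $y|_\infty-y|_0=\am\bigl(\pi_*(W_1\,\omega(y))\bigr)$.
\end{lemma}

\begin{proof}
Let $w$ be the lift of the first Chern class of $\OO(1)$ on $\PP^1_\Z$ whose rational image is $\wh h$. By the projective bundle theorem and \eqref{eq:exact}, we can write $y=\pi^*y_0+\pi^*y_1\cdot w+\am(\eta)$. For the last summand the formula is Stokes' theorem. For the other two both sides vanish: $w$ restricts to zero at $0$ and $\infty$, and the involution $t\mapsto1/t$ preserves $\omega(w)$ and changes the sign of $W_1$.
\end{proof}

\begin{proposition}\label{prop:char}
\begin{enumerate}
\item[(i)] Let $\varphi$ be a characteristic class of tuples of vector bundles with values in $\pi_0\bE$, whose image under $\chi$ is a power series in the Chern classes. It has a lift $\wh\varphi(\ov E)\in\wh\bE(X)$ for hermitian bundles that is compatible with pull-backs, has the Chern-Weil form as its form, and on flag towers has the class of \cite{GS2} as its rational image. For a short exact sequence it satisfies
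\begin{equation}\label{eq:BC}
\wh\varphi(\ov E'\oplus\ov E'')-\wh\varphi(\ov E)=\am(\wt\varphi).
\end{equation}
\item[(ii)] Two classes of tuples of hermitian bundles that are compatible with pull-backs, have the same form, and agree on flag towers, are equal.
\end{enumerate}
\end{proposition}

\begin{proof}
We write the proof for one bundle. On flag towers $\wh\varphi$ is defined by lemma \ref{lem:hat} (ii) and corollary \ref{cor:tower}. Since $X$ is quasi-projective, $E$ is isomorphic to $e^*U$ for some morphism $e\colon X\to G$ to a flag tower and some bundle $U$ on $G$. Choose a metric on $U$ and put
\[
\wh\varphi(\ov E)=e^*\wh\varphi(\ov U)+\am(\eta),
\]
where $\eta$ is the Bott-Chern class with $\dd\eta=\varphi(\ov E)-\varphi(e^*\ov U)$. By \cite{GS2} this does not depend on the metric of $U$.

Consider two choices $U$ and $U'$. Passing to a product, we may assume that they have the same $G$ and $e$. Let $\alpha\colon e^*U\to e^*U'$ be the resulting isomorphism. The graphs of $t\alpha$ form a subbundle $E\boxtimes\OO(-1)$ of $e^*(U\oplus U')$ over $X\times\PP^1$. This subbundle defines a morphism to a Grassmann bundle of $U\oplus U'$, which is a flag tower. Apply lemma \ref{lem:homotopy} to the pull-back of $\wh\varphi$ of the tautological bundle. It gives
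\[
e^*\wh\varphi(\ov U')-e^*\wh\varphi(\ov U)=\am\bigl(\pi_*(W_1\,\varphi(E\boxtimes\OO(-1)))\bigr),
\]
where the subbundle has the induced metric. For a product of a metric on $E$ with the Fubini-Study metric, the integral would vanish by symmetry. By Stokes' theorem it is therefore the Bott-Chern class comparing the metrics at $\infty$ and $0$. So the two choices define the same class, and compatibility with pull-backs follows. Equation \eqref{eq:BC} is lemma \ref{lem:homotopy} applied to the transgression bundle of \cite[\S2]{BL}.

For (ii), lemma \ref{lem:homotopy} shows that the difference of the two classes does not depend on the metrics. It vanishes for metrics pulled back from a flag tower.
\end{proof}

By part (ii) and lemma \ref{lem:hat} (ii), an identity between these classes can be checked on flag towers, separately for the underlying classes and for the rational images. Thus the usual identities for direct sums, tensor products and exterior powers hold, because they hold in \cite{GS2}. In particular, the class of a bundle in $\pi_0\bK$ gives a ring homomorphism
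\[
\wh K(X)\longrightarrow\wh\bK(X),\qquad x\longmapsto[x],
\]
which commutes with $\am$, $\omega$ and pull-backs.

\begin{corollary}\label{cor:cap}
The class of definition \ref{def:cap} equals $\gamma(\wh\varphi(\ov E))$. In particular it is independent of the choices, and it satisfies \eqref{eq:BC}.
\end{corollary}

\begin{proof}
By \eqref{eq:BC} we have $b^*\wh\varphi(\ov E)=\varphi(\wh c_1(\ov L_1),\dots)-\am(\wt\varphi)$. Apply parts (i) and (ii) of proposition \ref{prop:gamma}.
\end{proof}

\section{Riemann-Roch without denominators for closed immersions}\label{sec:imm}

In this section we extend the homogeneous singular Bott-Chern class to arbitrary polynomials in the Chern classes and prove Claim 1.

Let $i\colon Y\to X$ be a regular closed immersion of arithmetic varieties of codimension $r\ge1$. Let $\ov\xi=(i,\ov N,\ov F,\ov E_*)$, where the resolution $E_*$ of $i_*F$ is defined over $\Z$.

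Let $W$ be the blow-up of $X\times\PP^1$ along $Y\times\{\infty\}$, and let $j\colon Y\times\PP^1\to W$ be the induced immersion. The fibre of $W$ over $0$ is $X$. The fibre over $\infty$ is the sum of the Cartier divisors $P=\PP(N\oplus\OO)$ and $\wt X$, the blow-up of $X$ along $Y$. They meet along $D=\PP(N)$. We denote by $p_W$ and $p_P$ the projections to $X$, and by $\sigma\colon Y\to P$ the zero section.

Let $\ov Q$ be the tautological quotient bundle on $P$, and let $\ov K_*=\bigwedge^*\ov Q^\vee\otimes\ov F$ be the Koszul resolution of $\sigma_*F$. We have $\sigma^*\ov Q=\ov N$. On $D$ the trivial hermitian line bundle is an orthogonal summand of $\ov Q$, and $\ov K_*$ is orthogonally split. By \cite[Lemma 9.4]{BL} there is a unique class of currents $\wt e$ of weight $r$ on $P$, the Euler-Green class, such that
\begin{equation}\label{eq:EG}
\dd\wt e=c_r(\ov Q)-\delta_Y,\qquad \wt e|_D=0 .
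\end{equation}

We use the deformation of resolutions of \cite[Theorem 5.4]{BL}. It is valid over $\Z$, as in the proof of \cite[Theorem 10.28]{BL}. It provides a resolution $\wt E_*$ of $j_*F$ by hermitian vector bundles on $W$. This resolution restricts to $\ov E_*$ on $X$ and is orthogonally split on $\wt X$. On $P$ it fits in an exact sequence of complexes
\begin{equation}\label{eq:AEK}
0\longrightarrow\ov A_*\longrightarrow\wt E_*|_P\longrightarrow\ov K_*\longrightarrow0,
\end{equation}
where $\ov A_*$ is orthogonally split.

Let $\varphi\in\Z[c_1,c_2,\dots]$ be homogeneous of degree $n>0$. By \cite[Lemma 15.3]{Fu} there is a unique integer polynomial $\Psi_\varphi$, depending on the ranks, such that
\[
\varphi\Bigl(\sum_k(-1)^k\textstyle\bigwedge^kQ^\vee\otimes F\Bigr)=c_r(Q)\,\Psi_\varphi(Q,F)
\]
holds universally. For example, $\Psi_{s_n}=n!\,(\Td^{-1}(Q)\,\ch(F))_{n-r}$. Let $b_\varphi$ be minus the Bott-Chern class of \eqref{eq:AEK}, so that $\dd b_\varphi=\varphi(\wt E_*|_P)-\varphi(\ov K_*)$.

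\begin{definition}\label{def:Tphi}
The \emph{singular Bott-Chern class} associated to $\varphi$ is
\[
T_\varphi(\ov\xi)=(p_P)_*\bigl(b_\varphi+\wt e\,\Psi_\varphi(\ov Q,\ov F)\bigr)-(p_W)_*\bigl(W_1\,\varphi(\wt E_*)\bigr).
\]
\end{definition}

This class is built from the complex points alone, and it is linear in $\varphi$. By equations (7.3), (9.8) and (9.9) of \cite{BL}, we have $T_{s_n}=n!\,T^h_n$.

\begin{lemma}\label{lem:deform}
Let $z\in\wh\bH^n(W)$ satisfy $z|_{\wt X}=0$ and $z|_P=\wh c_r(\ov Q)z'+\am(b)$. Then
\[
\gamma(z|_X)=i_*\gamma(\sigma^*z')+\am\Bigl((p_P)_*\bigl(b+\wt e\,\omega(z')\bigr)-(p_W)_*\bigl(W_1\,\omega(z)\bigr)\Bigr).
\]
The same is true after localizing at a prime.
\end{lemma}

\begin{proof}
Choose metrics on $\OO(X)$, $\OO(P)$ and $\OO(\wt X)$ such that the function $t$ defines an isometry between the first bundle and the product of the other two. Apply proposition \ref{prop:gamma} (iii) to the three first Chern classes and push forward to $X$. This gives
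\begin{equation}\label{eq:def1}
\gamma(z|_X)=(p_P)_*\gamma(z|_P)-\am\bigl((p_W)_*(W_1\,\omega(z))\bigr).
\end{equation}

Next we show that $\wh c_r(\ov Q)$ has a lift to $\wh\bH^r_Y(P)$ with cycle $Y$ and Green current $\wt e$. Lifts with cycle $Y$ exist, because the Thom class maps to $c_r(Q)$. By \eqref{eq:EG}, it suffices to find one whose Green form $g$ vanishes on $D$. For any lift we have $\am(g|_D)=\wh c_r(\ov Q)|_D=0$. If $Y$ is a flag tower, then so is $D$, and $g|_D=0$ by lemma \ref{lem:hat} (ii). In general we pull back such a lift from a flag tower, and correct it by the Bott-Chern class $\wt c_r$ of the change of metric on $Q$. This class vanishes on $D$, since the same trivial line splits off orthogonally for both metrics.

Now proposition \ref{prop:gamma} (iii) gives $\gamma(z|_P)=\sigma_*\gamma(\sigma^*z')+\am(b+\wt e\,\omega(z'))$. Substitute this in \eqref{eq:def1}.
\end{proof}

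\begin{theorem}\label{thm:imm}
Let $\varphi\in\Z[c_1,c_2,\dots]$ be homogeneous of degree $n>0$. Then the equality
\[
\wh\varphi(\ov E_*)\cap[X]=i_*\bigl(\wh\Psi_\varphi(\ov N,\ov F)\cap[Y]\bigr)+\am(T_\varphi(\ov\xi))
\]
holds in $\cha^n(X)$. In particular, $\wh s_n(i_*\ov F)\cap[X]=i_*\bigl(\wh\Psi_{s_n}(\ov N,\ov F)\cap[Y]\bigr)$.
\end{theorem}

\begin{proof}
Let $z=\wh\varphi(\wt E_*)$. By proposition \ref{prop:char}, $z|_{\wt X}=0$ and
\[
z|_P=\wh\varphi(\ov K_*)+\am(b_\varphi)=\wh c_r(\ov Q)\,\wh\Psi_\varphi(\ov Q,\ov F)+\am(b_\varphi).
\]
The first equality follows from lemma \ref{lem:deform} and corollary \ref{cor:cap}. The second follows from \eqref{eq:ipush}.
\end{proof}

\section{The integral Chern character}

We now prove a motivic version, over $\Z$, of the integrality theorem of Adams. Let $\MGL$ be the algebraic cobordism spectrum over $\Z$ and let $\mathbb L$ be the Lazard ring. We need the following result.

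\begin{theorem}[Bachmann and Hopkins \cite{BH}]\label{thm:HM}
The canonical map $\MGL/(a_1,a_2,\dots)\to\bH$ is an equivalence, where the $a_i$ are polynomial generators of $\mathbb L$.
\end{theorem}

Spitzweck has worked out its consequences. The slices of $\MGL$ are the spectra $\mathbb L_n\otimes\bH\tw n$, compatibly with the action of $\mathbb L$ \cite[Theorem 4.7]{Sp1}. Choose homogeneous generators $x_1=[\PP^1],x_2,x_3,\dots$ of $\mathbb L$ such that $x_i$ has Todd genus zero for $i\ge2$. Then the orientation of $\bk$ extends to a map
\begin{equation}\label{eq:kquot}
\MGL/(x_2,x_3,\dots)\longrightarrow\bk,
\end{equation}
which sends $x_1$ to $\beta$ and is an isomorphism on slices \cite[Proposition 5.4]{Sp1}. Both sides are complete for the slice filtration, because the connectivity of their $n$-effective covers tends to infinity \cite[\S5]{Sp3}. Therefore \eqref{eq:kquot} is an equivalence.

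\begin{proposition}\label{prop:lambda}
For every prime $p$ and every $m\ge0$ there is an $\bH$-linear map $\lambda\colon\bR\to\bH_{(p)}\tw m$ whose rationalization is $\tau_m\ch_m$.
\end{proposition}

\begin{proof}
We first adapt the generators to $p$. If $p$ is odd, we take $x_{p-1}=[\PP^{p-1}]-[\PP^1]^{p-1}$. For $i=p^e-1$ with $e\ge2$, there is a generator all of whose Chern numbers are divisible by $p$ \cite[Chapter VII]{St}. The Chern numbers of $\PP^{p-1}$ are also divisible by $p$, and its Todd genus is one. So, subtracting a multiple of $[\PP^{p-1}]^{i/(p-1)}$, we obtain a generator $x_i$ with Todd genus zero and Chern numbers divisible by $p$. In the remaining degrees we correct any generator by a multiple of $x_1^i$.

For the rest of the proof everything is localized at $p$. Let $\bB=\bH\wedge\MGL$. It is an $E_\infty$-algebra over $\bH$. As an $\bH$-module it is free on the monomials of $\Z_{(p)}[b_1,b_2,\dots]$, and the map from $\mathbb L$ to this ring records the Chern numbers. Put
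\[
z_{p-1}=[\PP^{p-1}]/p,\qquad z_i=x_i/p\ \text{ for }i=p^e-1,\ e\ge2,
\]
and $z_i=x_i$ for all other $i$. Modulo decomposable elements, $x_i$ is $\pm\ell\,b_i$ if $i+1$ is a power of a prime $\ell$, and $\pm b_i$ otherwise. Hence the $z_i$ are polynomial generators of $\Z_{(p)}[b_1,b_2,\dots]$. If $p$ is odd, then $x_{p-1}=pz_{p-1}-z_1^{p-1}$.

Fix $M\ge\max(m,p)$. By \eqref{eq:kquot}, $\bR$ is obtained from $\bR'=\bB/(x_2,\dots,x_M)$ by attaching shifts of modules $\bH\tw i$ with $i>m$. These have no nonzero maps to shifts of $\bH\tw m$. So it is enough to define $\lambda$ on $\bR'$.

Divide the positive integers into blocks: the set $J_0=\{1,p-1\}$, the singletons $\{i\}$ with $i\le M$ and $i\notin J_0$, and the set of all $i>M$. For a block $J$, let $\bH[z_J]$ be the free module on the monomials in the $z_i$ with $i\in J$. Multiplication gives an equivalence $\bigotimes_J\bH[z_J]\to\bB$.

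Each of $x_2,\dots,x_M$ is a polynomial in the variables of a single block, and no block is used twice. If $x_i$ belongs to $J$, let $C_J$ be the cone of $x_i\colon\bH[z_J]\tw i\to\bH[z_J]$. It maps to $\bB/x_i$. For the other blocks let $C_J=\bH[z_J]$. Multiplying these maps, we obtain
\[
\textstyle\bigotimes_JC_J\longrightarrow\bB/x_2\otimes_\bB\dots\otimes_\bB\bB/x_M=\bR'.
\]
Both sides are total cofibres of cubes, and the map is an equivalence at each vertex. So it is an equivalence.

For $J\ne J_0$, the monomial $1$ spans a direct summand $\bH$ of $C_J$. Projecting onto these summands gives a map $\bR'\to C_{J_0}$. Now define $\bH[z_{J_0}]\to\bH\tw m$ as follows. A monomial of degree $m$ in which $z_{p-1}$ has exponent $c$ goes to $\tau_m/p^c$, and the other monomials go to zero. These numbers are integers, because $c\le m/(p-1)$.

For odd $p$ this map kills every multiple of $pz_{p-1}-z_1^{p-1}$ of degree $m$. For $i\ne m$ the group of maps $\bH\tw i\to\bH\tw m$ is $\CH^{m-i}(\Spec\Z)_{(p)}=0$. So the composition with $x_{p-1}$ is null, and the map extends to $C_{J_0}$. For $p=2$ there is nothing to extend. This defines $\lambda$.

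By construction $\lambda(\beta^m)=\lambda(x_1^m)=\tau_m$. Since $\bR_\Q$ is free on the powers of $\beta$, its rationalization is $\tau_m\ch_m$.
\end{proof}

By lemma \ref{lem:hat}, the twists of $\lambda$ induce $\wh\bH^*(X)$-linear maps
\[
\wh\lambda\colon\wh\bR^q(X)\longrightarrow\wh\bH^{q+m}(X)_{(p)},\qquad
\wh\lambda(\am(\eta))=\tau_m\,\am(\eta_{q+m}).
\]

\section{Direct images in connective $K$-theory}

In this section we lift the two direct images of section \S 1 to $\wh\bk^*$ and compute the integral Chern character of the lifts. In positive degree $\kappa$ is not injective, even on the image of $\am$. The lifts must therefore be chosen with some care.

We begin with closed immersions and keep the notation of section \S\ref{sec:imm}. Oriented ring spectra have Gysin maps for regular closed immersions \cite{Na,DJK}. They commute with Tor-independent base change and with morphisms of oriented spectra. They send $1$ to the top Chern class when the immersion is the zero locus of a regular section. For $\bK$ they are the usual direct images.

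\begin{proposition}\label{prop:lift}
There is a class $y\in\wh\bk^r(X)$ with $\kappa(y)=[\ov E_*]$ and with the following property. Let $u\colon\bk\tw r\to\bH_{(p)}\tw n$ have rationalization $\mu\,\ch_n$, where $\mu\in\Q$. Suppose that $\Psi=\mu\,(\Td^{-1}(N)\,\ch(F))_{n-r}$ is an integer polynomial. Then, in $\cha^n(X)_{(p)}$,
\[
\gamma(\wh u(y))=i_*\bigl(\wh\Psi(\ov N,\ov F)\cap[Y]\bigr)+\am\bigl(\mu\,T^h(\ov\xi)_n\bigr).
\]
\end{proposition}

\begin{proof}
By lemma \ref{lem:kappa} we may view $[\ov F]$ as an element of $\wh\bk^0(Y)$. Put $\Theta=\wh c^{\,\bk}_r(\ov Q)\,[\ov F]\in\wh\bk^r(P)$ and $b=b_{\ch}$. By proposition \ref{prop:char}, $\kappa(\Theta)=[\ov K_*]$ and $\Theta|_D=0$. The three complexes in \eqref{eq:AEK} are orthogonally split on $D$, so $b|_D=0$ by \cite[Corollary 2.19]{BL}. We will construct $\wt y\in\wh\bk^r(W)$ such that
\begin{equation}\label{eq:three}
\kappa(\wt y)=[\wt E_*],\qquad \wt y|_{\wt X}=0,\qquad \wt y|_P=\Theta+\am(b).
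\end{equation}

The Gysin image $j_*F\in\pi_0\bk\tw r(W)$ satisfies the three equations at the level of underlying classes. By \eqref{eq:exact} it has a lift $\wt y$ that satisfies the first one. We remain free to add $\am(\rho(\alpha))$ for any $\alpha\in\pi_1\bK(W)$.

The class $\wt y|_{\wt X}$ has underlying class zero and is killed by $\kappa$. So it equals $\am(\rho(\alpha_1))$ for some $\alpha_1\in\pi_1\bK(\wt X)$. We claim that $\alpha_1$ extends to $W$. By Thomason's blow-up formula \cite{Th}, $\pi_1\bK(\wt X)$ is generated by pull-backs from $X$ and direct images from $D$. The former extend to $W$. A class on $D$ extends to $P$ by the projective bundle theorem. The direct image in $W$ of this extension restricts to the given direct image on $\wt X$, because $P$ and $\wt X$ are Tor-independent. This proves the claim. So we may assume that $\wt y|_{\wt X}=0$.

In the same way, $\wt y|_P-\Theta-\am(b)=\am(\rho(\alpha_2))$ for some $\alpha_2\in\pi_1\bK(P)$. This element vanishes in $\wh\bk^r(D)$. Hence $\rho(\alpha_2|_D)$ is the regulator of an element of $\pi_1\bk\tw r(D)$. Extend that element to $P$ and subtract its image from $\alpha_2$. This does not change $\am(\rho(\alpha_2))$ in $\wh\bk^r(P)$, and now $\rho(\alpha_2|_D)=0$. By the projective bundle theorem,
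\[
\alpha_2=\sigma_*\alpha'+\sum_{k=0}^{r-1}\alpha'_k\cdot\OO(-k),\qquad \alpha',\alpha'_k\in\pi_1\bK(Y).
\]
The first term vanishes on $D$. The classes $\ch(\OO(-k))$ with $0\le k<r$ form a basis of the Deligne cohomology of $D$ over that of $Y$ \cite[Theorem 1.2]{BL}. Therefore $\rho(\alpha'_k)=0$ for all $k$, and $\rho(\alpha_2)=\rho(\sigma_*\alpha')$. Pull back $\alpha'$ to $Y\times\PP^1$. The class $j_*\alpha'$ restricts to $\sigma_*\alpha'$ on $P$ and to zero on $\wt X$. Subtracting $\am(\rho(j_*\alpha'))$ from $\wt y$, we obtain \eqref{eq:three}.

Put $y=\wt y|_X$ and $z=\wh u(\wt y)$. Then $z|_{\wt X}=0$ and $\omega(z)=\mu\,\ch_n(\wt E_*)$. Moreover
\[
\wh u(\Theta)=\wh c_r(\ov Q)\,\wh\Psi(\ov Q,\ov F).
\]
Indeed, both sides are characteristic classes of the pair $(\ov Q,\ov F)$ with the same form. On flag towers they have the same rational image, and the Chow groups are torsion free, so proposition \ref{prop:char} (ii) applies. Thus $z|_P=\wh c_r(\ov Q)\wh\Psi(\ov Q,\ov F)+\am(\mu\,b_n)$. The result now follows from lemma \ref{lem:deform} and definition \ref{def:Tphi}.
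\end{proof}

We turn to the projection $\pi\colon\PP^l_X\to X$. Fix $p$, $m$ and $\lambda$ as in proposition \ref{prop:lambda}. The ring spectrum $\bR$ has two orientations. Let $h$ and $v$ be the first Chern classes of $\OO(1)$ that come from $\bH$ and from $\bk$. Then $v$ is a power series in $h$ with leading term $h$. We define $\theta_k\in\pi_0\bR\tw{-k}(\Spec\Z)$ and $\mu_k\in\Q$ by
\[
(h/v)^{l+1}=\sum_k\theta_kh^k,\qquad
\Bigl(\frac h{1-e^{-h}}\Bigr)^{l+1}=\sum_k\mu_kh^k .
\]
Thus $\chi(\theta_k)=\mu_k$. Let $q\le l$ be an integer such that $n=m+q-l\ge0$. We define
\begin{equation}\label{eq:uk}
u_k\colon\bk\tw q\longrightarrow\bR\tw q\xrightarrow{\ \theta_k\ }\bR\tw{q-k}\xrightarrow{\ \lambda\ }\bH_{(p)}\tw{n+l-k}.
\end{equation}
The rationalization of $u_k$ is $\tau_m\mu_k\,\ch_{n+l-k}$.

\begin{proposition}\label{prop:proj}
Let $y\in\wh\bk^q(\PP^l_X)$ and $x\in\wh K(\PP^l_X)$ satisfy $\kappa(y)=[x]$. Then, in $\cha^n(X)_{(p)}$,
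\[
\frac{\tau_m}{n!}\,\wh s_n(\pi_*x)\cap[X]=\sum_{k=0}^{l+1}\pi_*\bigl(\wh h^k\cap\gamma(\wh u_k(y))\bigr).
\]
\end{proposition}

\begin{proof}
We first decompose $x$ and $y$ compatibly. Let $\ov v=1-\ov{\OO(-1)}$ and $\wh v=\wh c^{\,\bk}_1(\ov{\OO(1)})$, so that $\kappa(\wh v)=[\ov v]$. By the projective bundle theorem we can write
\[
x=\sum_{j=0}^l\pi^*x_j\cdot\ov v^j+\am(\eta),\qquad
y=\sum_{j=0}^l\pi^*y_j\cdot\wh v^j+\am(\eta'),
\]
with $x_j\in\wh K(X)$ and $y_j\in\wh\bk^{q-j}(X)$. The underlying classes of $\kappa(y_j)$ and $[x_j]$ agree, so we may choose $y_j$ with $\kappa(y_j)=[x_j]$. Then $\eta'-\eta=\rho(\alpha)$ for some $\alpha\in\pi_1\bK(\PP^l_X)$. Write $\alpha=\sum_j\pi^*\alpha_j\cdot(1-\OO(-1))^j$, and replace $y_j$ by $y_j+\am(\rho(\alpha_j))$. This does not change $\kappa(y_j)$, and it makes $\eta'=\eta$.

By lemma \ref{lem:kappa} there is a unique $\epsilon_j\in\wh\bk^{j-l}(\Spec\Z)$ with $\kappa(\epsilon_j)=[\pi_*\ov v^j]$. Its underlying class is $\beta^{l-j}$. Put
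\[
\zeta=\sum_jy_j\,\epsilon_j+\am\bigl(\pi_*(\eta\,\Td(\ov T_\pi))\bigr)\in\wh\bk^{q-l}(X).
\]
By \eqref{eq:pipush}, $\kappa(\zeta)=[\pi_*x]$. We will show that both sides of the statement equal $\gamma(\wh\lambda(\zeta))$.

Since $q-l\le0$, the map $\kappa$ is bijective in this degree. For a hermitian bundle $\ov E$, the classes $\wh\lambda(\kappa^{-1}[\ov E])$ and $(\tau_m/n!)\,\wh s_n(\ov E)$ have the same form. They agree on flag towers, because they have the same rational image there. By proposition \ref{prop:char} (ii) they are equal. The two maps also agree on the image of $\am$. So the left hand side is $\gamma(\wh\lambda(\zeta))$.

For the right hand side, let $\wh\theta_k$ be the lift of $\theta_k$ with rational image $\mu_k$, and put $\wh\theta=\sum_{k\le l+1}\wh\theta_k\wh h^k\in\wh\bR^0(\PP^l_\Z)$. Since $\wh h^{l+2}=0$, its rational image is $\wh\Td(\ov T_\pi)$. By the linearity of $\wh\lambda$ and proposition \ref{prop:gamma} (ii), the right hand side is $\pi_*\gamma(\wh\lambda(\wh\theta\,y))$. In $\wh\bR^j(\PP^l_\Z)$ write
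\[
\wh\theta\,\wh v^j=\sum_{i=0}^lw_{ij}\wh h^i+\am(\vartheta_j),\qquad w_{ij}\in\wh\bR^{j-i}(\Spec\Z).
\]
We claim that
\begin{equation}\label{eq:wlj}
w_{lj}+\am(\pi_*\vartheta_j)=\epsilon_j\quad\text{in }\wh\bR^{j-l}(\Spec\Z).
\end{equation}
The rational images agree by \eqref{eq:pih} and \eqref{eq:PlZ}. To compare the underlying classes, view $h$ as a power series in $v$. It satisfies $h(v+v'-\beta vv')=h(v)+h(v')$. Differentiating at $v'=0$ gives $dh=dv/(1-\beta v)$. So the coefficient of $h^l$ in $(h/v)^{l+1}v^j$ is
\[
\operatorname{Res}\frac{dh}{v^{l+1-j}}=\operatorname{Res}\frac{dv}{v^{l+1-j}(1-\beta v)}=\beta^{l-j}.
\]
By lemma \ref{lem:hat} (ii), this proves \eqref{eq:wlj}.

Using the linearity of $\wh\lambda$ again, we have
\[
\wh\lambda(\wh\theta\,y)=\sum_{i,j}\pi^*\wh\lambda(y_jw_{ij})\,\wh h^i
+\tau_m\,\am\Bigl(\Bigl(\sum_j\pi^*\omega(y_j)\,\vartheta_j+\eta\,\Td(\ov T_\pi)\Bigr)_{n+l}\Bigr).
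\]
Apply $\pi_*\gamma$. By proposition \ref{prop:gamma} and \eqref{eq:pih}, only the terms with $i=l$ survive in the first sum. By \eqref{eq:wlj}, the result is $\gamma(\wh\lambda(\zeta))$.
\end{proof}

\section{The integral arithmetic Riemann-Roch theorem}

It remains to combine the two propositions of the previous section.

\begin{theorem}\label{thm:main}
Let $f\colon Y\to X$ be a projective local complete intersection morphism of arithmetic varieties, of relative dimension $d$. Let $n\ge0$ and $m=n+\max(d,0)$, and let $\Phi$ be the integer polynomial $\tau_m(\ch\cdot\Td)_{n+d}$. Then, for every hermitian vector bundle $\ov F$ on $Y$, the equality
\begin{equation}\label{eq:main}
\frac{\tau_m}{n!}\,\wh s_n(f_*\ov F)\cap[X]=f_*\bigl(\wh\Phi(\ov F,\ov T_f)\cap[Y]\bigr)
\end{equation}
holds in $\cha^n(X)$.
\end{theorem}

\begin{proof}
It suffices to prove the equality after localizing at each prime $p$. Write $f=\pi\circ i$ as in section \S 1, with $i$ of codimension $r=l-d$. Choose a resolution $\ov E_*$ of $i_*F$, and abbreviate $T^h=T^h(\ov\xi)$. Put $q=\min(r,l)$, so that $n=m+q-l$.

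Let $y\in\wh\bk^r(\PP^l_X)$ be the class given by proposition \ref{prop:lift}, and let $y'\in\wh\bk^q(\PP^l_X)$ be its image under $\beta^{r-q}$. The polynomials
\[
\Psi_k=\tau_m\mu_k\,\bigl(\Td^{-1}(N)\,\ch(F)\bigr)_{n+d-k}
\]
have integer coefficients, because $\tau_k\mu_k\in\Z$ and $\tau_k\tau_{n+d-k}$ divides $\tau_m$. Applying proposition \ref{prop:lift} to $u_k\circ\beta^{r-q}$, with $u_k$ as in \eqref{eq:uk}, we obtain
\[
\gamma(\wh u_k(y'))=i_*\bigl(\wh\Psi_k(\ov N,\ov F)\cap[Y]\bigr)+\am\bigl(\tau_m\mu_k\,T^h_{n+l-k}\bigr).
\]
Substitute this in proposition \ref{prop:proj}, with $x=\ov E_*$. We have $\sum_kh^k\Psi_k=\Phi(F,T_f)$ and $\wh h^{l+2}=0$. So the projection formula gives
\[
\frac{\tau_m}{n!}\,\wh s_n(\pi_*\ov E_*)\cap[X]
=f_*\bigl(\wh\Phi(\ov F,\ov T_f)\cap[Y]\bigr)+\tau_m\,\am\bigl(\pi_*(T^h\,\Td(\ov T_\pi))_n\bigr).
\]
By \eqref{eq:ipush} and \eqref{eq:pipush}, $f_*\ov F=\pi_*\ov E_*-\am(\pi_*(T^h\,\Td(\ov T_\pi)))$. This proves \eqref{eq:main}.
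\end{proof}

We have used the hermitian structure on $T_f$ that comes from the factorization. Another hermitian structure changes $\wh\Td(\ov T_f)$ by $\am(\eta)$ for a Bott-Chern class $\eta$, and accordingly changes $\wh\Phi$ by $\tau_m\am((\ch(\ov F)\eta)_{n+d})$. By the anomaly formula of \cite{BFL1}, it changes $f_*\ov F$ by $\am(f_*(\ch(\ov F)\eta))$. So \eqref{eq:main} holds for every hermitian structure on $T_f$.

By \cite{BFL1}, the theories $T$ of generalized analytic torsion correspond to real additive genera $S$. The direct image defined by $T$ is
\[
f^T_*\ov F=f_*\ov F+\am\bigl(f_*(\ch(F)\,\Td(T_f)\,S(T_f)\,\mathbf 1_1)\bigr),
\]
where $\mathbf 1_1\in\D^1(Y,1)$ is the constant function $1$. The torsion forms of Bismut and K\"ohler correspond to $S=-R/2$, where $R$ is the genus of Gillet and Soul\'e. Thus we also obtain an integral form of the theorem of \cite{GRS}.

\begin{corollary}\label{cor:genus}
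With the hypotheses of theorem \ref{thm:main}, the equality
\[
\frac{\tau_m}{n!}\,\wh s_n(f^T_*\ov F)\cap[X]
=f_*\bigl(\wh\Phi(\ov F,\ov T_f)\cap[Y]\bigr)
+\tau_m\,\am\bigl(f_*(\ch(F)\Td(T_f)S(T_f)\mathbf 1_1)_n\bigr)
\]
holds in $\cha^n(X)$.\hfill$\square$
\end{corollary}

\begin{remark}\label{rem:limits}
For $d\ge0$ the multiplier $\tau_{n+d}$ is the exact denominator of $(\ch\cdot\Td)_{n+d}$, so the formula cannot be written with a smaller one. For $d<0$ our multiplier $\tau_n$ is that of Pappas, but the denominators are already cleared by the least common multiple of $n!$ and $\tau_{n+d}$. Theorem \ref{thm:imm} shows that $n!$ suffices for closed immersions. For other morphisms with $d<0$ we have not proved the formula with the smaller multiplier. We have also worked only with schemes of finite type over $\Z$. This includes varieties over rings of integers of number fields, but not over a general arithmetic ring.
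\end{remark}

\end{document}
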